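\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Measurable matchings via auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally finite Borel multigraph with a bipartition $(A,B)$ in which all degrees in $A$ exceed all degrees in $B$. Bernshteyn, Bowen, and Weilacher proved that for every Borel probability measure on the vertices, invariant or not, some Borel matching covers almost all of $A$. We give a short deterministic proof. The vertices of $A$ bid for their neighbors in an ascending auction, with prices weighted by a Radon--Nikodym derivative, and one double count shows that the bidding stops almost everywhere.

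The method also gives a stronger result: it is enough that degrees do not increase along edges from $A$ to $B$ and that no component meeting $A$ is regular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Borel matchings and degree conditions}

This note concerns a problem in descriptive combinatorics: when does a bipartite graph on a standard Borel space have a definable matching that covers one of its sides? For background, see \cite{Kec95,KM20}.

A \emphd{Borel graph} $G=(V,E,\pi)$ consists of standard Borel spaces $V$ and $E$ and a Borel map $\pi$ that assigns to each edge an unordered pair of distinct vertices. Parallel edges are allowed and are counted in the degree. The graph is \emphd{locally finite} if every degree is finite. A \emphd{Borel matching} is a Borel set of edges no two of which share a vertex, and it \emphd{covers} the endpoints of those edges. A \emphd{bipartition} $(A,B)$ is a partition of $V$ such that every edge joins $A$ to $B$. All measures are Borel.

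\begin{definition}[Unbalanced bipartitions {\cite[Defn.~1.3]{BBW26}}]
A bipartition $(A,B)$ has \emphd{type $(a,b)$}, where $a$, $b\in\N$, if the degrees in $A$ are at least $a$ and the degrees in $B$ are at most $b$. It is \emphd{unbalanced} if this holds with some $a>b$.
\end{definition}

In a finite graph, counting edges shows that an unbalanced bipartition satisfies Hall's condition, so $A$ can be covered by a matching.

\subsection{Arbitrary measures}

Our main purpose is to give a simple proof of the measurable counterpart of this fact.

\begin{tcolorbox}
\begin{theorem}[Bernshteyn--Bowen--Weilacher {\cite[Thm.~1.4]{BBW26}}]\label{theo:main}
Let $G=(V,E,\pi)$ be a locally finite Borel graph with an unbalanced bipartition $(A,B)$, and let $\mu$ be any probability measure on $V$. Then $\mu$-almost every vertex of $A$ is covered by a single Borel matching in $G$.
\end{theorem}
\end{tcolorbox}

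The exceptional null set is unavoidable, by the work of Marks \cite{Mar16}; see \cite[Thm.~1.5]{BBW26}. Nor can one allow $a=b$: there are $d$-regular counterexamples, due to Laczkovich \cite{Lac88} for $d=2$ and to Kun \cite{Kun21} for every $d \geq 2$.

For invariant $\mu$, Theorem~\ref{theo:main} follows from the augmenting path argument of Lyons and Nazarov \cite{LN11}; see \cite[\S2]{CJK18}. The only earlier proof of the general case that we know is the one in \cite[\S3]{BBW26}. It samples alternating random walks from the uncovered vertices, using a Borel coloring to share randomness among them, thins the walks to a disjoint family, and augments along those that remain. This step is iterated on an infinite product space. Estimates on the probability that a vertex is gained, lost, or rematched then yield a limit through the Borel--Cantelli lemma and Fubini's theorem.

The proof given here needs neither randomness nor augmenting paths. It is easiest to describe in a finite graph. Each $y\in B$ keeps a counter $n(y)$, initially $0$. An uncovered vertex $x\in A$ takes a neighbor $y$ with the smallest counter, evicts the current partner of $y$, and raises $n(y)$ by $1$. For as long as $x$ keeps $y$, the number $n(y)-1$ is at most the average of the counters around $x$. Summing over the matching gives
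\[
    \sum_{y\in B}\big(n(y)-1\big)\,\leq\,\frac{b}{a}\sum_{y\in B}n(y),
\]
so the average counter never exceeds $a/(a-b)$, and the process stops. In a Borel graph the sums become integrals, and exchanging a sum over $A$ for a sum over $B$ introduces a Radon--Nikodym derivative $w$ on the edges. We have no useful control of $w$, but we do not need any. We let $x$ minimize $w(xy)\,n(y)$ in place of $n(y)$, and $w$ then cancels from the calculation.

The two ingredients are known. The process is a version of the \emph{auction algorithm} of Bertsekas \cite{Ber88} and of Demange, Gale, and Sotomayor \cite{DGS86}, and its invariant is a form of Bertsekas's $\varepsilon$-complementary slackness. Summing that invariant is the usual way to analyze auctions; see \cite{ALT21} for a version that runs in parallel rounds. The unweighted rule above, together with its invariant, appears in the work of Eppstein, Goodrich, Mitzenmacher, and Pszona on cuckoo hashing \cite[\S\S2--3]{EGMP14}, and Khosla and Anand \cite{KA16} study a closely related rule. The weighted double count is a form of the mass transport principle, with $w$ playing the part of the Radon--Nikodym cocycle \cite[\S8]{KM04}. Greb\'ik \cite{Gre25} used that cocycle to extend Vizing's theorem to non-invariant measures. Our contribution is to build the derivative into the bidding rule, and to observe that this makes the counters integrable.

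Since $w$ depends on $\mu$, we do not recover the auxiliary result \cite[Thm.~3.1]{BBW26}, which provides one random matching that works for each measure with probability $1$.

\subsection{How much imbalance is needed?}

The argument requires neither a bound on the degrees nor a uniform gap between the two sides. In fact, it rounds any Borel fractional matching that leaves some room at each vertex of $B$. Write $E_v$ for the set of edges at a vertex $v$.

\begin{tcolorbox}
\begin{theorem}[Fractional matchings with slack]\label{theo:frac}
Let $G=(V,E,\pi)$ be a locally finite Borel graph with a Borel bipartition $(A,B)$. Suppose there is a Borel function $\phi\colon E\to[0,\infty)$ with
\[
    \sum_{e\in E_x}\phi(e)\,\geq\,1\ \text{ for all }x\in A
    \qquad\text{and}\qquad
    \sum_{e\in E_y}\phi(e)\,<\,1\ \text{ for all }y\in B.
\]
Then, for every probability measure $\mu$ on $V$, some Borel matching covers $\mu$-almost all of $A$.
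\end{theorem}
\end{tcolorbox}

Slack can be spread from one vertex to its whole component. Consequently, regular components, as in the examples of Laczkovich and Kun, are the only possible obstruction for bipartitions of type $(d,d)$. More generally:

\begin{tcolorbox}
\begin{theorem}[Graphs without regular components]\label{theo:nonreg}
Let $G=(V,E,\pi)$ be a locally finite Borel graph with a Borel bipartition $(A,B)$. Suppose that $\deg(x)\geq\deg(y)$ whenever $x\in A$ is adjacent to $y\in B$, and that no component meeting $A$ is regular. Then, for every probability measure $\mu$ on $V$, some Borel matching covers $\mu$-almost all of $A$.
\end{theorem}
\end{tcolorbox}

\subsection*{Outline}

We fix notation in \S\ref{sec:prelim} and give the complete proof of Theorem~\ref{theo:main} in \S\ref{sec:main}. Theorems~\ref{theo:frac} and~\ref{theo:nonreg} are proved in \S\ref{sec:ext}, and \S\ref{sec:problems} poses two questions.

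\section{Preliminaries}\label{sec:prelim}

Given a bipartition $(A,B)$, we write $e_A\in A$ and $e_B\in B$ for the endpoints of an edge $e$. We fix a Borel linear order on $E$, to which the word ``first'' refers.

Apart from the Radon--Nikodym and monotone convergence theorems, we use only the following standard tool.

\begin{theorem}[Luzin--Novikov {\cite[Thm.~18.10]{Kec95}}]
Let $X$ and $Y$ be standard Borel spaces, and let $R\subseteq X\times Y$ be a Borel set whose fibers over $X$ are countable. Then $R$ is a countable union of graphs of Borel functions defined on Borel subsets of $X$.
\end{theorem}

It follows that in a locally finite Borel graph, summing, minimizing, or quantifying over the edges at a vertex preserves Borelness. This is why all the sets and functions defined below are Borel. In particular, a bipartition of type $(a,b)$ with $a>b$ is Borel, since $A=\{v\in V:\deg(v)\geq a\}$.

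\section{The auction argument: Theorem~\ref{theo:main}}\label{sec:main}

\subsection{Bounding the counters}

In this section, $G=(V,E,\pi)$ is a locally finite Borel graph with a Borel bipartition $(A,B)$. We state two lemmas, deduce the theorem, and then prove the lemmas. Neither lemma involves the degree condition.

\begin{lemma}[Weighted double counting]\label{lemma:count}
For every finite measure $\nu$ on $B$, there are a measure $\lambda$ on $A$ and a Borel function $w\colon E\to[0,\infty)$ such that, for all Borel $f\colon E\to[0,\infty)$,
\begin{equation}\label{eq:count}
    \int_B\sum_{e\in E_y}f(e)\dd\nu(y)\,=\,\int_A\sum_{e\in E_x}w(e)f(e)\dd\lambda(x).
\end{equation}
\end{lemma}

\begin{lemma}[The auction]\label{lemma:auction}
For every Borel function $w\colon E\to[0,\infty)$, there are Borel matchings $M_t$ and Borel functions $n_t\colon B\to\{0,\ldots,t\}$, for $t\in\N$, such that $n_0\leq n_1\leq\cdots$ and:
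\begin{enumerate}[label={\upshape(\Alph*)}]
    \item\label{item:held} A vertex $y\in B$ is covered by $M_t$ if and only if $n_t(y)>0$.
    \item\label{item:cheap} If $x\in A$ and $e\in M_t\cap E_x$, then $w(e)\,(n_t(e_B)-1)\leq w(e')\,n_t(e'_B)$ for all $e'\in E_x$.
    \item\label{item:limit} The Borel matching $M\defeq\liminf_t M_t$ covers every non-isolated $x\in A$ all of whose neighbors $y$ satisfy $\sup_t n_t(y)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $(A,B)$ have type $(a,b)$ with $a>b$. Define a measure $\nu$ on $B$ by
\begin{equation}\label{eq:nu}
    \nu(Y)\,\defeq\,\int_A\frac{|\{e\in E_x: e_B\in Y\}|}{\deg(x)}\dd\mu(x).
\end{equation}
Then $\nu(B)\leq1$, and if $\nu(Y)=0$, then $\mu$-almost every $x\in A$ has no neighbor in $Y$. Take $\lambda$ and $w$ from Lemma~\ref{lemma:count}, and apply Lemma~\ref{lemma:auction} to $w$. By \ref{item:limit}, it suffices to show that $\sup_t n_t<\infty$ holds $\nu$-almost everywhere.

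Fix $t$. Let $f(e)\defeq n_t(e_B)-1$ for $e\in M_t$, and $f(e)\defeq0$ otherwise. By \ref{item:held}, $f\geq0$ and $\sum_{e\in E_y}f(e)\geq n_t(y)-1$ for all $y\in B$. Each $x\in A$ has at least $a$ edges, at most one of which is in $M_t$, so averaging \ref{item:cheap} over $e'\in E_x$ gives
\begin{equation}\label{eq:average}
    \sum_{e\in E_x}w(e)f(e)\,\leq\,\frac1a\sum_{e\in E_x}w(e)\,n_t(e_B).
\end{equation}
We now use \eqref{eq:count} twice, once in each direction:
\begin{align*}
    \int_B(n_t-1)\dd\nu
    \,&\leq\,\int_B\sum_{e\in E_y}f(e)\dd\nu(y)
    \,=\,\int_A\sum_{e\in E_x}w(e)f(e)\dd\lambda(x)\\
    &\leq\,\frac1a\int_A\sum_{e\in E_x}w(e)\,n_t(e_B)\dd\lambda(x)
    \,=\,\frac1a\int_B\deg(y)\,n_t(y)\dd\nu(y)
    \,\leq\,\frac ba\int_B n_t\dd\nu.
\end{align*}
Since $n_t\leq t$, these integrals are finite, and rearranging gives $\int_B n_t\dd\nu\leq a/(a-b)$. By monotone convergence, $\sup_t n_t$ is $\nu$-integrable, and hence finite $\nu$-almost everywhere.
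\end{proof}

\subsection{Proof of Lemma~\ref{lemma:count}}

Define measures $\nu^*$ on $E$, $\lambda$ on $A$, and $\lambda^*$ on $E$ by
\[
    \nu^*(F)\defeq\int_B|F\cap E_y|\dd\nu(y),\qquad
    \lambda(S)\defeq\nu^*(\{e: e_A\in S\}),\qquad
    \lambda^*(F)\defeq\int_A|F\cap E_x|\dd\lambda(x).
\]
For each Borel set $F\subseteq E$, we have $\nu^*(F)\leq\lambda(\{e_A:e\in F\})\leq\lambda^*(F)$.

Both $\nu^*$ and $\lambda^*$ are $\sigma$-finite. Indeed, let $A_k$ be the set of $x\in A$ such that $x$ and all its neighbors have degree at most $k$. Then $\lambda(A_k)\leq k\,\nu(B)$, so $\lambda^*(\{e:e_A\in A_k\})\leq k^2\,\nu(B)$, and $A=\bigcup_kA_k$ by local finiteness.

Hence there is a Borel Radon--Nikodym derivative $w\defeq\mathrm{d}\nu^*/\mathrm{d}\lambda^*\colon E\to[0,1]$. The left side of \eqref{eq:count} is $\int f\dd\nu^*$ and the right side is $\int wf\dd\lambda^*$, so they are equal. \qed

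\subsection{Proof of Lemma~\ref{lemma:auction}}

Start with $M_0\defeq\varnothing$ and $n_0\defeq0$. In round $t = 0,1,\ldots$, we obtain $M_{t+1}$ and $n_{t+1}$ from $M_t$ and $n_t$ as follows.
\begin{itemize}
    \item Every non-isolated $x\in A$ that is not covered by $M_t$ \emphd{bids} along the first edge $e\in E_x$ that minimizes $w(e)\,n_t(e_B)$.
    \item Every $y\in B$ that receives a bid \emphd{accepts} the first edge along which it received one. This edge replaces the edge of $M_t$ at $y$, if there is one, and $n_{t+1}(y)\defeq n_t(y)+1$.
    \item At every other $y\in B$, the matching and the counter are unchanged.
\end{itemize}
Only uncovered vertices bid, each along one edge, and each $y\in B$ retains at most one edge. Thus $M_{t+1}$ is a Borel matching. Property~\ref{item:held} is immediate by induction.

For \ref{item:cheap}, let $s<t$ be the last round before $t$ in which $e_B$ received a bid. Then $e$ is the edge accepted in round $s$, and $n_t(e_B)-1=n_s(e_B)$. Since $x$ chose $e$ in that round and the counters never decrease,
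\[
    w(e)\,(n_t(e_B)-1)\,=\,w(e)\,n_s(e_B)\,\leq\,w(e')\,n_s(e'_B)\,\leq\,w(e')\,n_t(e'_B).
\]

For \ref{item:limit}, note that $M$ is a matching because any two of its edges lie in a common $M_t$. Suppose that $x\in A$ is not isolated and that its neighbors have bounded counters. As $x$ has finitely many neighbors, there is a round $T$ from which on none of them receives a bid. In particular, $x$ does not bid in round $T$, so it is covered by an edge $e\in M_T$. This edge is never replaced, so $e\in M$. \qed

\section{Weaker degree conditions}\label{sec:ext}

\subsection{Fractional matchings with slack: Theorem~\ref{theo:frac}}

Let $\ell(y)\defeq\sum_{e\in E_y}\phi(e)$ for $y\in B$. No vertex of $A$ is isolated, so we may define $\nu$ by \eqref{eq:nu} and take $\lambda$, $w$, $M_t$, $n_t$, and $f$ as in the proof of Theorem~\ref{theo:main}. Averaging \ref{item:cheap} with the weights $\phi(e')$, whose sum is at least $1$, replaces \eqref{eq:average} by
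\[
    \sum_{e\in E_x}w(e)f(e)\,\leq\,\sum_{e\in E_x}w(e)\,\phi(e)\,n_t(e_B).
\]
The same two applications of \eqref{eq:count} give $\int_B(n_t-1)\dd\nu\leq\int_B\ell\,n_t\dd\nu$, and so $\int_B(1-\ell)\,n_t\dd\nu\leq1$. Since $1-\ell>0$ everywhere, monotone convergence shows that $\sup_tn_t$ is finite $\nu$-almost everywhere. We conclude by \ref{item:limit} as before. \qed

\subsection{Graphs without regular components: Theorem~\ref{theo:nonreg}}

An isolated vertex is a regular component, so $A$ contains none. Let $\phi(e)\defeq1/\deg(e_A)$ and $\ell(y)\defeq\sum_{e\in E_y}\phi(e)$. Then $\phi$ sums to $1$ at each vertex of $A$. Also, $\ell(y)\leq1$ for all $y \in B$, and equality forces every neighbor of $y$ to have the same degree as $y$. Therefore the set
\[
    R\,\defeq\,\{y\in B:\ell(y)<1\}
\]
meets every non-regular component. It also contains every isolated vertex of $B$, so it meets all components. We shall push a little weight toward $R$ to create slack throughout $B$.

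For $y\in B\setminus R$, let $(e(y),e'(y))$ be the lexicographically first pair of edges that begins a shortest path from $y$ to $R$. Let $p(y)\defeq e'(y)_B$. Then $p(y)$ is closer to $R$ than $y$ is, and $p$ is finite-to-one. Define a Borel function $\delta\colon B\to(0,\infty)$ by recursion on the distance to $R$:
\[
    \delta(y)\defeq1-\ell(y)\ \text{ if }y\in R,\qquad
    \delta(y)\defeq\min\left\{\phi(e(y)),\ \frac{\delta(p(y))}{1+|p^{-1}(p(y))|}\right\}\ \text{ if }y\notin R.
\]
This ensures that $\sum_{z\in p^{-1}(y)}\delta(z)<\delta(y)$ for all $y\in B$.

Now modify $\phi$ by moving weight $\delta(y)$ from $e(y)$ to $e'(y)$, simultaneously for all $y\in B\setminus R$. An edge $e$ gains weight finitely many times and loses weight at most once, namely for $y=e_B$. So the resulting Borel function is finite and nonnegative. The sums at vertices of $A$ are unchanged, because $e(y)$ and $e'(y)$ have the same endpoint in $A$. The new sum at $y\in B$, whether or not $y\in R$, is
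\[
    1-\delta(y)+\sum_{z\in p^{-1}(y)}\delta(z)\,<\,1.
\]
Hence Theorem~\ref{theo:frac} applies. \qed

\section{Problems}\label{sec:problems}

Lemma~\ref{lemma:auction} makes no reference to a measure, so other choices of $w$ may be useful. In both questions below, $G$ is a locally finite Borel graph with an unbalanced bipartition $(A,B)$, and $n_t$ denotes the counters of the auction.

\begin{question}
Is there a random Borel function $w$ such that, for each fixed $y\in B$, we have $\sup_tn_t(y)<\infty$ almost surely?
\end{question}

A positive answer would give a new proof of \cite[Thm.~3.1]{BBW26}.

\begin{question}
If $G$ has finite asymptotic separation index (see \cite[\S5.1]{BBW26}), is there a Borel function $w$ such that $\sup_tn_t(y)<\infty$ for every $y\in B$?
\end{question}

By \cite[Thm.~1.13]{BBW26}, a positive answer would settle \cite[Conj.~1.12]{BBW26}.

\end{document}
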